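\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mO}{\mathscr{O}}
\newcommand{\mS}{\mathscr{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Completeness of the Bethe vectors and Jordan blocks for the\\ totally asymmetric simple exclusion process with boundaries}\\[5ex]

\begin{minipage}{13cm}
\begin{center}
\textbf{Abstract}
\end{center}
\vspace{-3mm}
\textit{We prove that the Markov matrix of the open totally asymmetric simple exclusion process has a basis of Bethe vectors, for every number of sites, when both boundary rates lie between $1/2$ and $(1+\sqrt2)/2$. Both constants are optimal. In the low and high density phases, the rates for which a Jordan block occurs at some size are dense. The proofs rest on a form of the Bethe ansatz which gives the Jordan structure at every fugacity. We establish it for a larger model, on $L$ sites with $L+2$ parameters, whose rates depend on the particles and on the holes.}
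\end{minipage}\vspace{0.5cm}
\end{center}
MSC numbers (2020): 82B23 ; 82C22 ; 60J27

\section*{Introduction}

The totally asymmetric simple exclusion process (TASEP) on $L$ sites, with entry rate $\alpha$ and exit rate $\beta$, has a maximal current phase for $\alpha,\beta\geq 1/2$, and low and high density phases otherwise \cite{DEHP}. Bethe equations for its Markov matrix were obtained in \cite{GE}. Cramp\'e \cite{C} treated the generalized Markov matrix, in which a fugacity $e^\mu$ counts the current. He constructed eigenvectors by the modified algebraic Bethe ansatz and conjectured that the solution is complete. A decoupled form of the Bethe equations was then proposed in \cite{CN}, and its Riemann surface was studied in \cite{GP,Pr}.

The strongest completeness result that we know is due to Liao, Yang and Zhang \cite{LYZ}. They prove that Pfaffian eigenvectors, labelled by the solutions of the decoupled equations, form a basis when $|e^\mu|$ exceeds an unspecified constant $R_0(L,\alpha,\beta)>1$. For $\alpha,\beta\neq1/2$, they also outline an argument giving a basis outside a finite set of fugacities. These results do not decide the question at a prescribed fugacity, and in particular not for the Markov matrix itself, $\mu=0$.

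We show that the answer at $\mu=0$ depends on the phase. On the square $1/2\leq\alpha,\beta\leq(1+\sqrt2)/2$ the Bethe vectors form a basis for every $L$. Rates for which the Markov matrix is not diagonalizable, for some $L$, accumulate at every point of the boundary of this square, and they are dense in the low and high density phases. For $\alpha,\beta\leq(1+\sqrt2)/2$, we obtain a basis whenever $|e^\mu|$ is at least an explicit constant which does not depend on $L$. We also extend the diagonalization of \cite{C} to a disordered TASEP with $L+2$ parameters, with no genericity assumption. Its rates are the continuous time analogue of the inhomogeneous parameters of last passage percolation on a strip, whose stationary measures were found in \cite{BCY}. On the infinite line, particle dependent rates were treated in \cite{RS}.

Several tools are borrowed. Exchange relations in auxiliary variables were used for stationary states in \cite{DZ}. Our bulk divided differences, and the telescoping sum which produces the Markov matrix, are adapted from Cantini \cite{Ca}. Describing multiple solutions by the algebra of functions on the Bethe equations follows \cite{MTV}. Viewing the fugacity as a function on a curve is the approach of \cite{GP,Pr}.

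Section \ref{sec:model} defines the model and states the results. Section \ref{sec:ba} constructs the Bethe vectors, using three relations whose proofs are postponed to section \ref{sec:pr}. Section \ref{sec:mult} studies the multiple solutions of the Bethe equations.

\section{The exclusion process and its spectrum\label{sec:model}}

Let $(c_j)_{j\in\ZZ}$ be positive numbers, periodic with a period $d$ which divides $L$. Let $u,v$ be real, with $c_j+u>0$ and $c_j+v>0$ for all $j$. We number the particles in their order of entry. Move $0$ is the entry at site $1$, move $k$ is the jump from site $k$ to site $k+1$, and move $L$ is the exit from site $L$. When exclusion allows it, particle $i$ makes move $k$ with the rate
\begin{equation}\label{eq:rates}
r_{i,0}=c_i+u\,,\qquad r_{i,k}=c_i+c_{i+k}\quad(0<k<L)\,,\qquad r_{i,L}=c_i+v\,.
\end{equation}
For $d=L$ there are $L+2$ free parameters. The \emph{usual TASEP} is the case
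\[
d=1\,,\qquad c_j=\tfrac12\,,\qquad u=\alpha-\tfrac12\,,\qquad v=\beta-\tfrac12\,,
\]
for which we also write $a=\frac1\alpha-1$ and $b=\frac1\beta-1$.

A configuration is a pair $\eta=(\tau,n)$, where $\tau\in\{0,1\}^L$ gives the occupation numbers and $n$ is the number of particles which have left. If the occupied sites are $x_1>\dots>x_m$, the particle at $x_i$ has number $n+i$. When move $k$ is allowed, we denote its rate by $r_k(\eta)$ and its result by $\eta^k$. The rates depend only on $n$ modulo $d$, so the generalized Markov matrix has size $d\,2^L$:
\begin{equation}\label{eq:M}
M(\mu)\,e_\eta=\sum_{k\ \text{allowed}}r_k(\eta)\left(e^{\mu\delta_{k,0}}\,e_{\eta^k}-e_\eta\right),\qquad \mu\in\CC\,.
\end{equation}

Set $P(z)=(1+uz)(1+vz)\prod_{j=1}^L(1+c_jz)=\sum_kP_kz^k$. The unknowns of the Bethe equations are the coefficients $q_1,\dots,q_{L+1}$ of
\[
q(z)=1+q_1z+\dots+q_{L+1}z^{L+1}+P_{L+2}z^{L+2}=\prod_{k=1}^{L+2}(1+w_kz)\,.
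\]
We call the $w_k$ the Bethe roots, and we put
\[
G_j(q)=\tfrac12\,c_j^{L+1}q(1/c_j)=\frac1{2c_j}\prod_{k=1}^{L+2}(c_j+w_k)\,,\qquad G=G_1\cdots G_d\,,\qquad \gamma=e^{d\mu}\,G(P)\,.
\]
The Bethe equations are
\begin{align}
q(z)\,q(-z)&=P(z)\,P(-z)+B\,(-z^2)^{L+1}\,,\label{eq:be1}\\
G(q)&=\gamma\,.\label{eq:be2}
\end{align}
The coefficient of $z^{2L+2}$ in \eqref{eq:be1} defines $B$ as a polynomial in the unknowns, and the coefficients of $z^2,\dots,z^{2L}$ are $L$ quadratic equations. The eigenvalue is
\begin{equation}\label{eq:l}
\lambda=\tfrac12\,(q_1-P_1)\,.
\end{equation}
Let $\mA$ be the quotient of $\CC[q_1,\dots,q_{L+1}]$ by these $L+1$ equations. The multiplicity of a solution is the dimension of the corresponding local factor of $\mA$. It equals one if and only if the Jacobian of the equations is nonzero there, and the solution is then called simple.

\begin{theorem}\label{th:1}
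For all rates \eqref{eq:rates} and all $\mu\in\CC$, the algebra $\mA$ has dimension $d\,2^L$, and $M(\mu)$ is the matrix of the multiplication by $\lambda$ in a basis of $\mA$. Thus the eigenvalues of $M(\mu)$, with their algebraic multiplicities, are the values \eqref{eq:l} at the solutions of \eqref{eq:be1}, \eqref{eq:be2} counted with multiplicity. Each solution gives a left and a right eigenvector, the Bethe vectors \eqref{eq:vec}. The left (respectively right) Bethe vectors of the distinct solutions are linearly independent.
\end{theorem}

In particular, no Bethe vector vanishes, and the Jordan form of $M(\mu)$ is unchanged when $c_1,\dots,c_d$ are permuted. The Bethe vectors form a basis exactly when all the solutions are simple.

\begin{theorem}\label{th:2}
Suppose that
\begin{equation}\label{eq:hyp}
\max(c_1,\dots,c_L,|u|,|v|)\leq\sqrt2\,\min_jc_j\qquad\text{and}\qquad
|e^{d\mu}|\geq\prod_{j=1}^d\frac{(c_j+|u|)(c_j+|v|)}{(c_j+u)(c_j+v)}\,.
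\end{equation}
Then the Bethe equations have exactly $d\,2^L$ solutions, all simple, and the Bethe vectors diagonalize $M(\mu)$. For the usual TASEP, conditions \eqref{eq:hyp} read
\[
\alpha,\beta\leq\alpha_+:=\frac{1+\sqrt2}2\qquad\text{and}\qquad |e^\mu|\geq\max(1,a)\,\max(1,b)\,.
\]
\end{theorem}

Call a pair $(\alpha,\beta)$ \emph{exceptional for $\mu$} if the matrix $M(\mu)$ of the usual TASEP fails to be diagonalizable for at least one $L$.

\begin{theorem}\label{th:3}
(i) Let $\mu$ be real. Every pair with $\min(\alpha,\beta)<1/2$ and $e^\mu<\max(1,a)\max(1,b)$ is a limit of pairs which are exceptional for $\mu$.

(ii) Every pair with $\max(\alpha,\beta)=\alpha_+$ and $\min(\alpha,\beta)\geq1/2$ is a limit of pairs which are exceptional for $\mu=0$.
\end{theorem}

For the usual TASEP, \eqref{eq:be1} and \eqref{eq:be2} are the equations of \cite{LYZ} up to a change of variables. They are related to those of \cite{C} as follows. The eigenvalue of the transfer matrix in \cite{C} is
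\[
\widehat\Lambda(x)=x^{L+1}\frac{b+x}{bx+1}\prod_{k=1}^L\frac{xu_k-1}{u_k-x}-\frac{(ax+e^\mu)(x^2-1)(x-1)^{2L}}{(ax+1)(bx+1)}\prod_{k=1}^L\frac{u_k}{u_k-x}\,.
\]
Take a solution $u_1,\dots,u_L$ of the Bethe equations of \cite{C}, with distinct roots different from $0,\pm1$. Then $(ax+1)(bx+1)\widehat\Lambda(x)$ is a polynomial of degree at most $L+2$, equal to $(1-a)(1-b)$ at $x=-1$. Moreover $\widehat\Lambda(1)=1$, $\widehat\Lambda(0)=e^\mu$ and $\widehat\Lambda(x)\widehat\Lambda(1/x)=1+O((x-1)^{2L+1})$. Hence $q(z)=P(z)\,\widehat\Lambda\big(\frac{2-z}{2+z}\big)$ solves \eqref{eq:be1} and \eqref{eq:be2}, with the same eigenvalue $\lambda=-\frac12\widehat\Lambda'(1)$. We label the eigenvectors by $q$ throughout, and make no claim that the $u_k$ remain finite and distinct.

\paragraph{Markovian model.}
Take $\mu=0$ in the usual TASEP. By theorem \ref{th:2}, the Markov matrix is diagonalizable for every $L$ on the closed square $[1/2,\alpha_+]^2$, which contains $\alpha=\beta=1$ and the triple point $\alpha=\beta=1/2$. By theorem \ref{th:3}, the closure of the set of exceptional pairs contains the boundary of this square and the whole region $\min(\alpha,\beta)\leq1/2$. In the customary range $\alpha,\beta\leq1$, an open set of rates therefore has a basis of eigenvectors at all sizes if and only if it lies in the maximal current phase.

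We do not describe all the exceptional pairs of the maximal current phase beyond $\alpha_+$. For $L=2$ and $\alpha=\beta$, the characteristic polynomial is $\lambda(\lambda+\alpha)(\lambda^2+(1+3\alpha)\lambda+3\alpha+2\alpha^2)$, and a Jordan block occurs on each side of the square, at $\alpha=3\pm2\sqrt2$.

\section{Bethe algebra and Bethe vectors\label{sec:ba}}

The algebra and the functions $\varphi_\eta$ below make sense for all real $u,v$ and all $\gamma\neq0$. The positivity of the boundary rates is needed only to return to $M(\mu)$.

\subsection{Inhomogeneous Bethe algebra\label{sec:alg}}

Let $r(z)=\sum_{k=1}^{L+1}q_kz^k$. The parts of highest degree of the Bethe equations are the coefficients of $z^2,\dots,z^{2L}$ in $r(z)r(-z)$, and $\prod_{j=1}^d\frac12c_j^{L+1}r(1/c_j)$. If the first $L$ vanish, we get successively $q_1=\dots=q_L=0$. The last one is then $(q_{L+1}/2)^d$. So there is no solution at infinity, and B\'ezout's theorem gives $\dim\mA=d\,2^L$.

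We now introduce inhomogeneities $\theta_1,\dots,\theta_L$. Let $\mO$ be the local ring of rational functions of $\theta$ which are regular at $\theta=0$. Let $\mA_\theta$ be the quotient of $\mO[q_1,\dots,q_{L+1}]$ by \eqref{eq:be2} and by
\begin{equation}\label{eq:beinh}
q(z)\,q(-z)=P(z)\,P(-z)-B\,z^2\prod_{j=1}^L(\theta_j^2-z^2)\,.
\end{equation}
It reduces to $\mA$ at $\theta=0$. By Nakayama's lemma, applied in each degree, the parts of highest degree of these equations generate all the monomials of large degree. Hence $\mA_\theta$ is a finitely generated $\mO$-module. Its dimension over the field of fractions is again $d\,2^L$, by B\'ezout's theorem. As this equals its dimension at $\theta=0$, the module $\mA_\theta$ is free. We may therefore check identities in it after allowing denominators in $\theta$. With the notation $\Lambda(z)=q(z)/P(z)$, relation \eqref{eq:beinh} gives
\begin{equation}\label{eq:unit}
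\Lambda(\theta_j)\,\Lambda(-\theta_j)=1\qquad\text{in }\mA_\theta\,.
\end{equation}

\subsection{Construction of the Bethe vectors}

Let $\sigma_0$ change the sign of $\theta_1$, let $\sigma_k$ exchange $\theta_k$ and $\theta_{k+1}$ for $0<k<L$, and let $\sigma_L$ change the sign of $\theta_L$. Set $s_0=\Lambda(\theta_1)\sigma_0$ and $s_k=\sigma_k$ for $k\geq1$. Define
\[
\begin{array}{lll}
\Delta_0=-2\theta_1\,,&\pi_{i,0}=(1-c_i\theta_1)(1-u\theta_1)\,,\\[1mm]
\Delta_k=\theta_k-\theta_{k+1}\,,\qquad&\pi_{i,k}=(1+c_{i+k}\theta_k)(1-c_i\theta_{k+1})\qquad&(0<k<L)\,,\\[1mm]
\Delta_L=2\theta_L\,,&\pi_{i,L}=(1+c_i\theta_L)(1+v\theta_L)\,,
\end{array}
\]
and the operators
\[
\partial_kf=\frac{f-s_kf}{\Delta_k}\,,\qquad D_{i,k}f=\partial_k(\pi_{i,k}f)\,,\qquad T_{i,x}=D_{i,x-1}\cdots D_{i,1}D_{i,0}\,.
\]
They act on $\mO[q_1,\dots,q_{L+1}]$, because $\Lambda(0)=1$. They act on $\mA_\theta$ too, because its defining equations are invariant under the $\sigma_k$. We have
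\begin{equation}\label{eq:leib}
\partial_k(hf)=\frac{h-\sigma_kh}{\Delta_k}\,f+(\sigma_kh)\,\partial_kf\qquad\text{and}\qquad\frac{\pi_{i,k}-\sigma_k\pi_{i,k}}{\Delta_k}=r_{i,k}\,.
\end{equation}
For $x\leq L$, the operator $T_{i,x}$ involves only $\theta_1,\dots,\theta_x$. It represents the motion of particle $i$ from the reservoir to site $x$. For $\eta=(\tau,n)$, with $n\geq0$ and occupied sites $x_1>\dots>x_m$, we set
\begin{equation}\label{eq:phi}
\varphi_\eta=G_1\cdots G_n\ T_{n+m,x_m}\cdots T_{n+1,x_1}\,1\ \in\mA_\theta\,.
\end{equation}
Then $\varphi_{(\tau,n+d)}=\gamma\,\varphi_{(\tau,n)}$, and this extends the definition to all $n\in\ZZ$.

In section \ref{sec:pr} we prove the relations
\begin{align}
T_{i,L+1}\,1&=G_i\,,\label{eq:exit}\\
\partial_k\varphi_\eta&=0\qquad\text{if move $k$ is not allowed in $\eta$}\,,\label{eq:inv}
\end{align}
and the closed formula
\begin{equation}\label{eq:closed}
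\varphi_{(\tau,0)}\Big|_{\theta=0}=\frac1{2^m}\sum_{S\subset\{1,\dots,m\}}\ \prod_{i\notin S}\big(u\,c_{i+1}\cdots c_{i+x_i-1}\big)\ \mathrm{CT}\Bigg[\prod_{\substack{i,j\in S\\ i<j}}\frac{z_i-z_j}{z_i+z_j}\prod_{i\in S}F_i(z_i)\Bigg].
\end{equation}
Here $\mathrm{CT}$ is the constant term in the region $1\gg|z_1|\gg|z_2|\gg\cdots$, and
\[
F_i(z)=\frac{(1+uz)\,\Lambda(z)}{z^{x_i}}\ \frac{\prod_{j=1}^{i+x_i-1}(1+c_jz)}{\prod_{j=1}^{i}(1-c_jz)}\,.
\]
For $n>0$, one replaces $c_j$ by $c_{n+j}$ and multiplies by $G_1\cdots G_n$.

Suppose that particle $i$ can make move $k$ in $\eta$. The operator $D_{i,k}$ commutes with the operators $T$ of the particles behind it. Using \eqref{eq:exit} when $k=L$, and then \eqref{eq:leib}, we get
\begin{equation}\label{eq:exch}
\varphi_{\eta^k}=D_{i,k}\,\varphi_\eta=r_k(\eta)\,\varphi_\eta+(\sigma_k\pi_{i,k})\,\partial_k\varphi_\eta\,.
\end{equation}
At $\theta=0$, we have $\partial_0f=\frac12\Lambda'(0)f-\frac{\partial f}{\partial\theta_1}$, $\partial_kf=\frac{\partial f}{\partial\theta_k}-\frac{\partial f}{\partial\theta_{k+1}}$ and $\partial_Lf=\frac{\partial f}{\partial\theta_L}$. The sum of these $L+1$ terms is $\lambda f$. Relations \eqref{eq:inv} and \eqref{eq:exch} therefore give
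\begin{equation}\label{eq:eig}
\lambda\,\varphi_\eta=\sum_{k\ \text{allowed}}\big(\varphi_{\eta^k}-r_k(\eta)\,\varphi_\eta\big)\qquad\text{in }\mA\,.
\end{equation}

\subsection{Proof of theorem \ref{th:1}}

Firstly, we show that the $\varphi_\eta$ with $0\leq n<d$ form a basis of $\mA$. Let $\mS$ be their span over $\mO$ in $\mA_\theta$. Since $\sigma_k\pi_{i,k}$ is invertible in $\mO$, relations \eqref{eq:leib}, \eqref{eq:inv} and \eqref{eq:exch} show that $\mS$ is stable under every $\partial_k$, hence under every $s_k$. Conjugating $s_L$ and $\partial_L$ by $s_1\cdots s_{L-1}$, we see that it is also stable under $\sigma_0$ and $\Delta_0^{-1}(1-\sigma_0)$. Now
\[
\big(\partial_0-\Delta_0^{-1}(1-\sigma_0)\big)\,\sigma_0=\frac{\Lambda(\theta_1)-1}{2\theta_1}\,,
\]
so $\mS$ is stable under the multiplication by $h_1=(q(\theta_1)-P(\theta_1))/\theta_1$. For $k\geq1$, the identity $(\partial_kh)f=\partial_k(hf)-s_k(h\,s_k\partial_kf)$ shows that $h\mS\subset\mS$ implies $(\partial_kh)\mS\subset\mS$. Thus $\mS$ is stable under the multiplication by $h_{k+1}=\partial_kh_k$ for $k=1,\dots,L$. The $h_k$ are the successive divided differences of $(q(z)-P(z))/z$ at the points $\theta_1,\dots,\theta_L,-\theta_L$, so $h_k=q_k-P_k$ at $\theta=0$. The image of $\mS$ in $\mA$ is therefore an ideal, and it contains $1$. So the $d\,2^L$ elements $\varphi_\eta$ span $\mA$, and they form a basis.

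Secondly, let $\omega_\eta$ be the product of the factors $r_{i,k}\,e^{\mu\delta_{k,0}}$ over all the moves which lead from the empty system with $n=0$ to $\eta$. Since $\prod_{k=0}^Lr_{i,k}=G_i(P)$, we have $\omega_{(\tau,n+d)}=\gamma\,\omega_{(\tau,n)}$. Hence $\varphi_\eta/\omega_\eta$ depends only on $n$ modulo $d$. By \eqref{eq:eig}, the multiplication by $\lambda$ has the matrix \eqref{eq:M} in this basis. Evaluating the basis at a solution $q$ gives a left eigenvector.

Finally, the right eigenvectors come from time reversal. We mark with a star the objects built from $c^*_j=c_{2-j}$, $u^*=-u$, $v^*=-v$ and the same $\gamma$. The algebra $\mA$ is unchanged, and $\lambda^*=\lambda+u+v$. The map $\eta=(\tau,n)\mapsto\eta^*=(1-\tau,-n)$ reverses the moves. Let us compare the total rates $R(\eta)=\sum_kr_k(\eta)$. Give the number $n+m+i$ to the $i$-th hole from the left. Then
\[
R(\eta)=u(1-\tau_1)+v\tau_L+\sum c_j\,,
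\]
where $j$ runs over the smallest numbers of the maximal blocks of particles and of holes. The blocks cut $\ZZ/L\ZZ$ into arcs, so the last sum is also the sum of $c_{j+1}$ over the largest numbers $j$ of the blocks. The object numbered $j$ in $\eta$ is numbered $L+1-j$ in $\eta^*$, and $c^*_{L+1-j}=c_{j+1}$. Hence $R(\eta)=R^*(\eta^*)+u+v$, and the starred version of \eqref{eq:eig} is the transposed eigenvalue equation. The left and right Bethe vectors are thus
\begin{equation}\label{eq:vec}
\sum_\eta\frac{\varphi_\eta(q)}{\omega_\eta}\ e_\eta^{\,t}\qquad\text{and}\qquad\sum_\eta\omega_\eta\ \varphi^*_{\eta^*}(q)\ e_\eta\,,
\end{equation}
where $\theta=0$ and $0\leq n<d$. Each of them lists the values at $q$ of a basis of $\mA$. The evaluations at distinct solutions are linearly independent forms on $\mA$, which ends the proof.

\section{Action of the divided differences\label{sec:pr}}

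\subsection{Proof of relations \eqref{eq:exit} and \eqref{eq:closed}}

Fix $i$ and $x\leq L$. Put $c=c_i$ and $A(z)=\prod_{j=i+1}^{i+x-1}(1+c_jz)$. If $h$ is symmetric in $\theta_2,\dots,\theta_x$, Lagrange's formula gives, for $k\leq x$,
\[
\partial_{k-1}\cdots\partial_1h=\sum_{l=1}^k\frac{h|_{\theta_1\leftrightarrow\theta_l}}{\prod_{j\leq k,\,j\neq l}(\theta_l-\theta_j)}\,.
\]
For $2\leq k<x$, it follows that $\partial_{k-1}\cdots\partial_1(\theta_1h)-\theta_k\,\partial_{k-1}\cdots\partial_1h=\partial_{k-2}\cdots\partial_1h$, and $\partial_k$ annihilates the right-hand side. In $D_{i,x-1}\cdots D_{i,1}h$, we first move the factors $1-c\theta_{k+1}$ to the right, since they commute with $\partial_1,\dots,\partial_{k-1}$. The previous remark then lets us replace each factor $1+c_{i+k}\theta_k$ by a factor $1+c_{i+k}\theta_1$ placed next to $h$. We apply this to $h=D_{i,0}f$, where $f$ is symmetric in $\theta_1,\dots,\theta_x$, and obtain
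\begin{equation}\label{eq:T}
T_{i,x}f=\sum_{l=1}^x\frac{A(\theta_l)}{2\theta_l}\prod_{\substack{j\leq x\\ j\neq l}}\frac{1-c\theta_j}{\theta_l-\theta_j}\Big[(1+c\theta_l)(1+u\theta_l)\Lambda(\theta_l)\,f|_{\theta_l\to-\theta_l}-(1-c\theta_l)(1-u\theta_l)f\Big].
\end{equation}
In particular, $T_{i,x}f$ is symmetric in $\theta_1,\dots,\theta_x$.

Suppose that $f$ depends on these variables through a factor $\prod_{j\leq x}\nu(\theta_j)$, with $\nu$ holomorphic and nonzero near $0$. Then \eqref{eq:T} becomes
\begin{equation}\label{eq:Tint}
T_{i,x}f=f\prod_{j\leq x}(1-c\theta_j)\oint\frac{dz}{2\pi\ii}\,\frac{A(z)}{2z\prod_{j\leq x}(z-\theta_j)}\left[\frac{1+cz}{1-cz}\,(1+uz)\Lambda(z)\frac{\nu(-z)}{\nu(z)}-(1-uz)\right].
\end{equation}
The contour is a small circle around $0$ and the $\theta_j$. The factor $1/z$ creates no additional residue, because the bracket vanishes at $z=0$. The second term of the bracket contributes $\frac12u\,c_{i+1}\cdots c_{i+x-1}$ to the integral, as one sees by sending its contour to infinity. We apply \eqref{eq:Tint} to the particles $1,\dots,m$ in turn, and let $S$ be the set of those for which the first term is taken. At step $i$, we have $\nu(z)=\prod_{j<i}(1-c_jz)\prod_{j\in S,\,j<i}(z_j-z)^{-1}$. Setting $\theta=0$ at the end gives \eqref{eq:closed}.

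Now take $x=L$ and $f=1$ in \eqref{eq:Tint}, and apply $D_{i,L}$. The factor $1-c^2\theta_L^2$ commutes with $\partial_L$, and $\partial_L\frac{1+v\theta_L}{z-\theta_L}=\frac{1+vz}{z^2-\theta_L^2}$. Since $(1+cz)(1+uz)(1+vz)A(z)=P(z)$, we find
\[
T_{i,L+1}1=\oint\frac{dz}{2\pi\ii}\,\frac{(1+c\theta_L)\prod_{j\leq L}(1-c\theta_j)}{2z\,(z+\theta_L)\prod_{j\leq L}(z-\theta_j)}\left[\frac{q(z)}{1-cz}-(1-uz)(1+vz)A(z)\right].
\]
The terms of order $z^{L+1}$ in the bracket cancel, because the last coefficient of $q$ is $P_{L+2}$. So there is no residue at infinity. The only pole outside the contour is $z=1/c$, and it gives $\frac12c^{L+1}q(1/c)=G_i$. This proves \eqref{eq:exit}.

\subsection{Proof of relation \eqref{eq:inv}}

A move can be forbidden in three ways.

Firstly, let $k=0$, with site $1$ occupied. Then $\varphi_\eta$ lies in the image of $\partial_0$. By \eqref{eq:unit}, $s_0^2=1$, so $\partial_0^2=0$.

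Secondly, let $k\geq1$, with site $k$ empty. If there is no particle to its right, $\varphi_\eta$ does not depend on $\theta_k,\dots,\theta_L$. Otherwise, let $x$ be the first occupied site to its right. By \eqref{eq:T}, the product \eqref{eq:phi}, stopped at the particle at $x$, is symmetric in $\theta_1,\dots,\theta_x$. The remaining operators involve only $\theta_1,\dots,\theta_{k-1}$, so they commute with $\partial_k$.

Thirdly, let the sites $k$ and $k+1$ be occupied. It is enough to prove that
\begin{equation}\label{eq:pair}
\partial_k\,T_{i+1,k}\,T_{i,k+1}f=0
\end{equation}
when $f$ is symmetric in $\theta_1,\dots,\theta_{k+1}$. We use induction on $k$.

For $k=1$, write $\theta=\theta_1$, $\theta'=\theta_2$ and
\[
K_i(\theta)=-\frac{(1-c_i\theta)(1-u\theta)}{2\theta}\,,\qquad H(\theta,\theta')=\frac{(1+c_{i+1}\theta)(1-c_i\theta')}{\theta-\theta'}\,,
\]
so that $D_{i,0}=(1+s_0)K_i(\theta)$ and $D_{i,1}=(1+s_1)H(\theta,\theta')$. Set also
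\[
W(\theta)=(1-c_i\theta)(1-c_{i+1}\theta)(1-u\theta)\,,\qquad Z(\theta,\theta')=-\frac{W(\theta)W(\theta')}{4\theta\theta'(\theta+\theta')}\,.
\]
By \eqref{eq:unit}, $D_{i+1,0}D_{i,1}D_{i,0}f$ is a combination of $f^{++}=f$, $f^{-+}=s_0f$, $f^{+-}=s_1s_0f$ and $f^{--}=s_0s_1s_0f$. The coefficient of $f^{+-}$ is $K_{i+1}(\theta)H(\theta',\theta)K_i(-\theta')=Z(\theta,-\theta')$. The coefficient of $f^{++}$ is
\begin{align*}
&K_i(\theta)\big[K_{i+1}(\theta)H(\theta,\theta')+K_{i+1}(-\theta)H(-\theta,\theta')\big]+K_{i+1}(\theta)H(\theta',\theta)K_i(\theta')\\
&\qquad=W(\theta)(1-c_i\theta')(1-u\theta')\left[\frac{1+c_{i+1}\theta}{2\theta(\theta^2-\theta'^2)}-\frac{1+c_{i+1}\theta'}{4\theta\theta'(\theta-\theta')}\right]=Z(\theta,\theta')\,.
\end{align*}
The other two follow by $\theta\to-\theta$. The result is thus $\sum_{\epsilon,\epsilon'=\pm}Z(\epsilon\theta,\epsilon'\theta')f^{\epsilon\epsilon'}$. It is invariant under $s_1$, since $Z$ is symmetric and $s_1f^{\epsilon\epsilon'}=f^{\epsilon'\epsilon}$.

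For $k\geq2$, put $h=T_{i+1,k-1}T_{i,k}f$ and $\tilde h=(1+c_{i+k}\theta_{k-1})(1+c_{i+k}\theta_k)(1-c_i\theta_{k+1})\,h$. By induction, $\partial_{k-1}\tilde h=0$. Using $\theta_k\partial_k\tilde h=\partial_k(\theta_{k+1}\tilde h)+\tilde h$, we get
\[
T_{i+1,k}T_{i,k+1}f=D_{i+1,k-1}D_{i,k}h=\partial_{k-1}(1-c_{i+1}\theta_k)\partial_k\tilde h=\partial_{k-1}\partial_k\big((1-c_{i+1}\theta_{k+1})\tilde h\big)\,.
\]
The braid relation $\partial_k\partial_{k-1}\partial_k=\partial_{k-1}\partial_k\partial_{k-1}$ now gives \eqref{eq:pair}.

\section{Multiple solutions of the Bethe equations\label{sec:mult}}

Let $\Sigma\subset\CC^{L+1}$ be the set of solutions of \eqref{eq:be1} alone. In terms of the roots, it is given by $\prod_kw_k=P_{L+2}$ and
\begin{equation}\label{eq:roots}
\prod_{k=1}^{L+2}(w_k^2-s)=\Pi(s)-Bs\,,\qquad\text{where}\quad\Pi(s)=(u^2-s)(v^2-s)\prod_{j=1}^L(c_j^2-s)\,.
\end{equation}
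So $B:\Sigma\to\CC$ is proper, with finite fibres. The map $G:\Sigma\to\CC$ is proper too, since the Bethe equations have no solution at infinity. At a point where the $L$ equations of $\Sigma$ have independent differentials, a solution is multiple exactly when it is a critical point of $G$ on $\Sigma$.

\subsection{Proof of theorem \ref{th:2}}

Let $P^+$ be the polynomial $P$ with $u,v$ replaced by $|u|,|v|$, and let $\gamma_0=G(P^+)$. The second condition in \eqref{eq:hyp} is $|\gamma|\geq\gamma_0$. We shall cut $\Sigma$ into punctured discs along a compact set on which $|G|\leq\gamma_0$.

\paragraph{Regular points.}
Call $q\in\Sigma$ regular if $w_i+w_k\neq0$ for all $i\neq k$. At such a point, the $L$ equations of $\Sigma$ and the function $B$ have independent differentials. Indeed, let $\hat q(y)=\prod_k(y+w_k)$. A vector annihilated by these differentials is a polynomial $h$ of degree at most $L+1$, with $h(0)=0$ and $h(y)\hat q(-y)+h(-y)\hat q(y)=0$. The only possible common root of $\hat q(y)$ and $\hat q(-y)$ is a simple root at $0$. So $\hat q$ divides $h$, and $h=0$. Thus $\Sigma$ is a smooth curve near a regular point, with local coordinate $B$.

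\paragraph{The cut.}
Set $\rho(s)=\Pi(s)/s$ and $B_*=\sup_{s<0}\rho(s)\leq0$. Call a \emph{gap} an open interval between two consecutive distinct zeros of $\rho$. We have
\[
\frac{s\rho'(s)}{\rho(s)}=L+1+\frac{u^2}{s-u^2}+\frac{v^2}{s-v^2}+\sum_{j=1}^L\frac{c_j^2}{s-c_j^2}\,.
\]
This function is not real off the real axis, and its derivative on the real axis is negative. It is positive beyond its last pole. At $s=0$ it equals $-1$, $0$ or $1$, according as none, one or both of $u,v$ vanish. We deduce three facts about the critical points $s\neq0$ of $\rho$ with $\rho(s)\neq0$. They are negative or lie in a gap. Each gap contains exactly one of them, and it is nondegenerate. A negative one has the critical value $B_*$. Moreover, if $uv=0$, then $\rho$ is increasing on $(-\infty,0]$ and $B_*=\rho(0)$.

Let $\Gamma$ be the set of the points of $\Sigma$ such that
\begin{itemize}
\item either $B\in[B_*,0]$,
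\item or there are two real roots $w_i<0<w_k$ whose squares lie in the same gap.
\end{itemize}
This set is compact, because $B=\rho(w_i^2)$ tends to $0$ at the ends of a gap. It has three properties.

(a) The zeros of $G$ lie in $\Gamma$. Indeed, $w_k=-c_j$ forces $B=0$ in \eqref{eq:roots}.

(b) The points which are not regular lie in $\Gamma$. Suppose that $w_i=-w_k$ with $i\neq k$, and that $B\neq0$. Then $s=w_i^2$ is a multiple root of $\Pi(s)-Bs$. If $s=0$, then $uv=0$ and $B=\rho(0)=B_*$. Otherwise $s$ is a critical point of $\rho$, so either $B=B_*$ or $s$ lies in a gap.

(c) A path in $\Sigma$ which starts in $\Gamma$, and along which $B$ moves radially towards $0$, stays in $\Gamma$. This is clear in the first case of the definition. In the second case, the equation $\rho(s)=B$ keeps exactly two roots in the gap, counted with multiplicity. So $w_i$ and $w_k$ remain real and nonzero, and keep their signs.

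\paragraph{Bound on the cut.}
We claim that
\begin{equation}\label{eq:bound}
|G(q)|<\gamma_0\qquad\text{for all }q\in\Gamma\text{ with }q\neq P^+\,.
\end{equation}
For $c>0$ and $\re w\geq0$, Poisson's formula reads
\begin{equation}\label{eq:poisson}
\log|c+w|=\frac1{2\pi}\int_\RR\log|t^2+w^2|\ \frac{c\,dt}{c^2+t^2}\,.
\end{equation}
Put $F(t)=t^2/\Pi(-t^2)=-1/\rho(-t^2)$. Using \eqref{eq:roots} at $s=-t^2$, we obtain
\begin{equation}\label{eq:absG}
\frac{|G_j(q)|}{G_j(P^+)}=\exp\left(\frac1{2\pi}\int_\RR\log|1+BF(t)|\ \frac{c_j\,dt}{c_j^2+t^2}\right)\prod_{\re w_k<0}\left|\frac{c_j+w_k}{c_j-w_k}\right|.
\end{equation}
Each factor of the last product is smaller than $1$. If $B=0$, the roots are real, and the product is empty only for $q=P^+$. If $B_*\leq B<0$, then $0\leq1+BF(t)<1$ for $t\neq0$. So \eqref{eq:bound} holds in both cases.

There remains the case of a root $-w<0$ with $s=w^2$ in a gap. By \eqref{eq:hyp}, $s<2c_j^2$, so $|c_j^2-s|\leq c_j^2$ for all $j$. Since $B=\rho(s)$,
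\begin{equation}\label{eq:BF}
|B|\,F(t)\leq\frac{|u^2-s|\,|v^2-s|}{s}\ \frac{t^2}{(u^2+t^2)(v^2+t^2)}\,.
\end{equation}
By symmetry, we may assume that $u^2\leq v^2$. Suppose first that $v^2>2s$. By \eqref{eq:hyp}, $s<c_j^2$ for all $j$, so the left end of the gap is $u^2$. Then $B<0$, and \eqref{eq:BF} gives $|B|F\leq1$. So $B\in[B_*,0)$, a case already treated. Suppose now that $v^2\leq2s$. Then \eqref{eq:BF} gives $|1+BF(t)|\leq1+w^2/t^2$. By \eqref{eq:poisson}, the right-hand side of \eqref{eq:absG} is at most
\[
\frac{c_j+w}{c_j}\ \frac{|c_j-w|}{c_j+w}=\Big|1-\frac w{c_j}\Big|<1\,.
\]
This proves \eqref{eq:bound}.

\paragraph{The complement of the cut.}
Let $\Omega=\Sigma\setminus\Gamma$. By (b), it is a Riemann surface on which $B$ is a nonvanishing local coordinate. For $q\in\Omega$, consider the lift starting at $q$ of the ray $e^tB(q)$, $t\geq0$. It cannot escape to infinity in finite time, because $B$ is proper. It cannot reach $\Gamma$, by (c). We thus get injective holomorphic maps $\Phi_t:\Omega\to\Omega$, for $t\geq0$, with $B\circ\Phi_t=e^tB$.

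For $R$ large, $\{q\in\Sigma:|B|>R\}$ is a finite unramified covering of $\{|B|>R\}$. It is therefore a finite union of punctured discs, each with a coordinate of the form $\zeta=B^{-1/\nu}$. Let $\Omega'$ be the set of the points whose orbit enters a given disc. These open sets form a partition of $\Omega$. The formula $\zeta(q)=e^{t/\nu}\zeta(\Phi_tq)$, with $t$ large, extends $\zeta$ to an injective holomorphic function on $\Omega'$. It identifies $\Omega'$ with $D\setminus\{0\}$, where $D\subset\CC$ is a domain which is star-shaped around $0$.

By (a) and the properness of $G$, the function $1/G$ is holomorphic on $D$ and vanishes only at $0$, to some order $p$. Since $D$ is simply connected, $1/G=h^p$, where $h$ is holomorphic with a single, simple zero. Let $\varrho=\gamma_0^{-1/p}$. By \eqref{eq:bound}, for $\gamma_1>\gamma_0$ the closed subset $\{|G|\geq\gamma_1\}$ of $\Sigma$ does not meet $\Gamma$. Its part in $\Omega'$ therefore becomes compact when the puncture is added. Hence $h$ is a proper map from $\{|h|<\varrho\}$ to the disc of radius $\varrho$. Counting the preimages of $0$ shows that its degree is one, so it is injective. If $h'$ vanished at a point with $|h|\leq\varrho$, some nearby value inside the disc would be taken twice. Consequently $G$ has no critical point in $\Omega$ with $|G|\geq\gamma_0$.

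All the solutions with $|\gamma|\geq\gamma_0$ are thus simple, except possibly $q=P^+$. If $P^+$ is a solution, then $uv\geq0$ and $\gamma=\gamma_0$. The Bethe equations are then those of the model with parameters $c_j,|u|,|v|$ at $\mu=0$, and $P^+$ corresponds to its eigenvalue $0$. This Markov chain is irreducible, so $0$ is an algebraically simple eigenvalue. By theorem \ref{th:1}, $P^+$ is a simple solution. Theorem \ref{th:2} follows.

\subsection{Proof of theorem \ref{th:3}}

We now consider the usual TASEP and write $g=G(q)/G(P)$. Suppose that a holomorphic arc in $\Sigma$ has a point at which
\begin{equation}\label{eq:crit}
g=e^\mu\,,\qquad dg=0\,,\qquad d\lambda\neq0\,.
\end{equation}
Expansion to first order along the arc is then a homomorphism $\mA\to\CC[\epsilon]/(\epsilon^2)$, under which the image of $\lambda$ is not a scalar. So $\lambda$ is annihilated by no polynomial with simple roots, and $M(\mu)$ is not diagonalizable by theorem \ref{th:1}.

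We construct such points for large $L$. To adjust the complex number $g$ with two real parameters, we use the Poincar\'e--Miranda theorem: two continuous real functions on a rectangle have a common zero if the first has opposite signs on two opposite sides and the second has opposite signs on the other two.

\paragraph{Arcs in $\Sigma$.}
Set $y=2w$, $U=2\alpha-1$ and $V=2\beta-1$, and let
\[
g_0=\frac{(1+|U|)(1+|V|)}{(1+U)(1+V)}=\max(1,a)\max(1,b)\,.
\]
We work in a small neighbourhood of a point $(U_0,V_0)$ with $U_0V_0\neq0$, and all the estimates are uniform in it. The roots satisfy
\begin{equation}\label{eq:y}
(1-y^2)^L=X\,k(y)\,,\qquad k(y)=\frac{U^2V^2y^2}{(U^2-y^2)(V^2-y^2)}\,,
\end{equation}
where $X=4^{L+1}B/(U^2V^2)$. Let $f(t)=-k(\ii t)(1+t^2)^{-L}$, so that $0\leq f(t)\leq t^2(1+t^2)^{-L}\leq1/L$ for real $t$. Assume that $\re(1+Xf)>0$ on $\RR$. Then \eqref{eq:y} has $L+2$ roots in the right half-plane. The holomorphic version of \eqref{eq:poisson} gives the Wiener--Hopf formula (compare \cite{LM,LYZ}): for $z>0$,
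\[
\frac{\prod_{\re y>0}(z+y)}{(z+1)^L(z+|U|)(z+|V|)}=\exp\left(\frac1{2\pi}\int_\RR\log(1+Xf(t))\ \frac{z\,dt}{z^2+t^2}\right).
\]
The limit $z\to0$ shows that the product of these roots is $|UV|$. We therefore get a point of $\Sigma$ by changing the signs of a set $S$ of them, provided that $(-1)^{|S|}$ is the sign of $UV$. Taking $z=1$ and $z\to\infty$, we find at this point
\begin{equation}\label{eq:gl}
g=g_0\,e^{I_1}\prod_{y\in S}\chi(y)\,,\qquad 4\lambda=|U|+|V|-U-V+I_0-2\sum_{y\in S}y\,,
\end{equation}
where
\[
\chi(y)=\frac{1-y}{1+y}\qquad\text{and}\qquad I_l=\frac1{2\pi}\int_\RR\frac{\log(1+Xf(t))}{(1+t^2)^l}\,dt\,.
\]

\paragraph{Choice of the reversed roots.}
The map $\chi$ sends the half lemniscate $\{|1-p^2|=1,\ \re p>0\}$ bijectively onto the curve $\{re^{\ii\phi}: r+1/r=4-2\cos\phi,\ r<1\}$. This curve has one point for each nonzero angle $\phi$, and $r\to1$ as $\phi\to0$. The angle $\pi$ corresponds to $p=\sqrt2$. Fix distinct nonreal points $p_1,\dots,p_m$ on the half lemniscate.

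Let $X=e^{N+\xi}$, where $\xi$ is complex and bounded, and $N=N_L$ is real with $N\to+\infty$ and $N=o(\sqrt L)$. Choose $\vartheta_j\in-L\arg(1-p_j^2)+2\pi\ZZ$ with $\vartheta_j=O(N)$. For large $L$, the implicit function theorem gives a unique $y_j$ near $p_j$ such that
\[
\log\frac{1-y_j^2}{1-p_j^2}=\frac{N+\ii\vartheta_j+\xi+\log k(y_j)}{L}\,.
\]
It solves \eqref{eq:y}, and it is holomorphic in $\xi$ and continuous in $(U,V)$. With respect to $\log(1-y^2)$, the derivative of $\log\chi(y)$ is $1/y$, and that of $-2y$ is $1/y-y$. As $N^2/L\to0$, we obtain
\begin{equation}\label{eq:flip}
L\sum_j\log\frac{\chi(y_j)}{\chi(p_j)}=C_L+A\xi+K(U,V)+o(1)\,,\qquad -2L\sum_j\frac{dy_j}{d\xi}=A-\sum_jp_j+o(1)\,,
\end{equation}
where
\[
C_L=\sum_j\frac{N+\ii\vartheta_j}{p_j}\,,\qquad A=\sum_j\frac1{p_j}\,,\qquad K(U,V)=\sum_j\frac{\log k(p_j)}{p_j}\,.
\]
These estimates may be differentiated in $\xi$. Both $A$ and $\sum_jp_j$ have positive real part.

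Call the list of the $p_j$ \emph{generic} if it does not contain $\bar p_1$ and if $\re(1/p_1)/\re(1/p_2)$ is irrational. We have $\partial K/\partial V=-\frac2V\sum_jp_j/(V^2-p_j^2)$. For a generic list, its imaginary part is a rational function of $V$ with a pole at $p_1$. So there are $V_1,V_2$, arbitrarily close to $V_0$, with $\im K(U_0,V_1)<\im K(U_0,V_2)$. Next, adding $2\pi$ to $\vartheta_j$ adds $2\pi\re(1/p_j)$ to $\im C_L$. By irrationality, a bounded shift of $\vartheta_2$ and a shift $O(N)$ of $\vartheta_1$ bring $\im C_L$ within any fixed distance of any fixed number. Given $E\in\RR$, we can therefore choose $\varepsilon>0$ and the $\vartheta_j$ so that, for all large $L$,
\begin{equation}\label{eq:tune}
\im\big(C_L+K(U_0,V_1)\big)+E<-\varepsilon\,,\qquad\im\big(C_L+K(U_0,V_2)\big)+E>\varepsilon\,.
\end{equation}

\paragraph{Proof of (i).}
The Bethe equations are symmetric in $U$ and $V$. By density, we may thus assume that $U_0<0$ and $V_0\neq0$. Let $\kappa=e^\mu/g_0(U_0,V_0)\in(0,1)$. We choose the $p_j$ so that $\prod_j\chi(p_j)=\kappa$. A conjugate pair contributes any prescribed factor in $((3-2\sqrt2)^2,1)$. If $V_0<0$, we use only conjugate pairs. If $V_0>0$, we start from a generic triple with small angles $\phi_1,\phi_2,-\phi_1-\phi_2$, whose product lies in $(\kappa,1)$, and complete it to a generic list with conjugate pairs. In both cases $S=\{y_1,\dots,y_m\}$ has the required parity.

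Take $e^N=4\sqrt{\pi L}$. Then $Xf=O(L^{-1/2})$ uniformly on $\RR$. The substitution $t=s/\sqrt L$ and dominated convergence show that $LI_0$ and $LI_1$ tend to $e^\xi$. By \eqref{eq:gl} and \eqref{eq:flip},
\[
L\log\frac g{g_0\kappa}=C_L+e^\xi+A\xi+K(U,V)+o(1)\,,\qquad 4L\frac{d\lambda}{d\xi}=e^\xi+A-\sum_jp_j+o(1)\,.
\]
The function $e^\xi+A$ has a simple zero at $\xi_0=\log A+\ii\pi$. By Rouch\'e's theorem, $g$ has a unique critical point near $\xi_0$, which is continuous in $(U,V)$ and tends to $\xi_0$. At this point $4L\,d\lambda/d\xi\to-\sum_jp_j\neq0$. It remains to make the critical value $g_c(U,V)$ equal to $e^\mu$.

We have $g_c\to\kappa g_0$, and $g_0$ is strictly decreasing in $U<0$. Fix $U_1<U_0<U_2$ close to $U_0$. For large $L$, $\log|g_c|-\mu$ has opposite signs at $(U_1,V_0)$ and $(U_2,V_0)$.

If $V_0<0$, choose the $\vartheta_j$ so that the $y_j$ come in conjugate pairs when $\im\xi=\pi$. Then $g$ is real on this line. By uniqueness the critical point lies on it, so $g_c>0$. The intermediate value theorem gives \eqref{eq:crit} for some $U\in[U_1,U_2]$.

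If $V_0>0$, then $g_0$ does not depend on $V$, so the change of sign holds for all $V$ near $V_0$. Use \eqref{eq:tune} with $E=\im(e^{\xi_0}+A\xi_0)$, and take $U_1,U_2$ close enough to $U_0$. For large $L$, $\arg g_c$ is then negative for $V=V_1$ and positive for $V=V_2$, for all $U\in[U_1,U_2]$. The Poincar\'e--Miranda theorem gives \eqref{eq:crit}. The rectangle is arbitrarily close to $(U_0,V_0)$, which proves (i).

\paragraph{Proof of (ii).}
We may assume that $U_0=\sqrt2$ and $0<V_0<\sqrt2$, so that $g_0=1$. Let $L$ be odd. Choose a generic triple $p_1,p_2,p_3$ whose angles add up to $\pi$. Then $\kappa=\chi(\sqrt2)\prod_j\chi(p_j)$ lies in $(0,1)$.

Firstly, we estimate $I_0$ and $I_1$ when $N$ is of order $L^{1/3}$ and $|\xi|\leq1$, so that $\re X>0$. Put $t=s\sqrt{N/L}$. For fixed $s\neq0$, we have $\log|Xf(t)|=N(1-s^2+o(1))$. For $|s|\geq2$ and large $L$,
\[
(1+t^2)^{L-1}\geq\Big(1+\frac{4N}L\Big)^{\frac{L-1}2}\Big(1+\frac{L-1}2\,t^2\Big)\geq e^{N+1}(1+s^2)\,,
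\]
so $|Xf|\leq1/(1+s^2)$. Moreover $|Xf/(1+Xf)|\leq\min(1,|Xf|)$. The derivatives of $\log f$ in $U$ and $V$ are bounded, and tend to $0$ for fixed $s$. With $\varepsilon_L=\frac1\pi\sqrt{N/L}$, dominated convergence gives
\begin{equation}\label{eq:I}
I_1\sim\tfrac23N\varepsilon_L\,,\qquad\frac{\partial I_0}{\partial\xi}\sim\frac{\partial I_1}{\partial\xi}\sim\varepsilon_L\,,\qquad\frac{\partial I_1}{\partial U}\,,\ \frac{\partial I_1}{\partial V}=o(\varepsilon_L)\,.
\end{equation}
We fix $N$ by the condition $I_1=-\log\kappa$ at $(\xi,U,V)=(0,U_0,V_0)$. Since $I_1$ increases with $N$, the first estimate shows that $N$ is indeed of order $L^{1/3}$. Thus $\varepsilon_L$ is of order $L^{-1/3}$, and $I_1=-\log\kappa+\varepsilon_L(\xi+o(1))$.

Secondly, we add a fourth reversed root, close to $U$. As $L$ is odd, $(1-y^2)^L/k(y)$ is positive on the interval $(\max(1,V),U)$. This interval corresponds to a gap, so the function has a unique critical point in it. Its maximum $X_c(U,V)$ is continuous, and strictly increasing in $U$. For $y=U-\frac{(U^2-1)s}{2UL}$, with $s$ complex and bounded,
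\[
\frac{(1-y^2)^L}{k(y)}=\frac{(U^2-1)^{L+1}(U^2-V^2)}{L\,U^4V^2}\,\big(se^{-s}+o(1)\big)\,,
\]
and $se^{-s}$ has a nondegenerate maximum at $s=1$. For real $\xi'\in[-\frac12,\frac12]$, the equation $X_c=e^{N+\xi'}$ therefore defines $U=\sqrt2+O(N/L)$ as a continuous function of $(\xi',V)$. On a fixed small disc $|\sigma|\leq\delta$, equation \eqref{eq:y} with $X=X_c\,e^{-\sigma^2}$ has a holomorphic solution $y(\sigma)$ such that $y(0)$ is the point of the maximum. The function $L(y(\sigma)-U)$ converges uniformly to a function whose derivative does not vanish. We take $\xi=\xi'-\sigma^2$ and $S=\{y(\sigma),y_1,y_2,y_3\}$. This defines a holomorphic arc in $\Sigma$. At $\sigma=0$, only one copy of the double root is reversed.

Thirdly, since $\chi'/\chi$ equals $2$ at $\sqrt2$, relations \eqref{eq:gl}, \eqref{eq:flip} and \eqref{eq:I} give
\[
\frac{d\log g}{d\sigma}=-2\sigma\varepsilon_L(1+o(1))+(2+o(1))\,y'(\sigma)\,,\qquad 4\frac{d\lambda}{d\sigma}=-2\sigma\varepsilon_L(1+o(1))-2y'(\sigma)\,.
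\]
Here $y'$ is of exact order $1/L$, which is $o(\varepsilon_L)$. By Rouch\'e's theorem, $g$ has a unique critical point in the disc. It is continuous in $(\xi',V)$, and its size is $O(1/(L\varepsilon_L))$. At this point $4\,d\lambda/d\sigma=-(4+o(1))y'\neq0$. The logarithm of the critical value $g_c$ differs from the value of $\log g$ at $\sigma=0$ by $O(1/(L^2\varepsilon_L))=o(1/L)$.

Finally, $I_1$ and $y(0)$ are real at $\sigma=0$, and $N/L=o(\varepsilon_L)$. Hence
\[
\log|g_c|=\varepsilon_L\big(\xi'+o(1)\big)\,,\qquad L\arg g_c=\im\big(C_L+A\xi'+K(U_0,V)\big)+o(1)\,.
\]
Use \eqref{eq:tune} with $E=0$, and let $\xi'$ range over a fixed interval around $0$ on which $|A\xi'|<\varepsilon/2$. For large $L$, the Poincar\'e--Miranda theorem in the variables $(\xi',V)$ gives a point with $g_c=1$. There \eqref{eq:crit} holds with $\mu=0$, $V$ lies between $V_1$ and $V_2$, and $U=\sqrt2+O(L^{-2/3})$. This proves (ii).

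\begin{thebibliography}{99}

\bibitem{BCY} G. Barraquand, I. Corwin and Z. Yang, \textit{Stationary measures for integrable polymers on a strip}, arXiv:2306.05983.

\bibitem{Ca} L. Cantini, \textit{Inhomogenous multispecies TASEP on a ring with spectral parameters}, arXiv:1602.07921.

\bibitem{C} N. Cramp\'e, \textit{Algebraic Bethe ansatz for the totally asymmetric simple exclusion process with boundaries}, J. Phys. A 48 (2015) 08FT01, arXiv:1411.7954.

\bibitem{CN} N. Cramp\'e and R.I. Nepomechie, \textit{Equivalent T-Q relations and exact results for the open TASEP}, arXiv:1806.07748.

\bibitem{DEHP} B. Derrida, M.R. Evans, V. Hakim and V. Pasquier, \textit{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A 26 (1993) 1493.

\bibitem{DZ} P. Di Francesco and P. Zinn-Justin, \textit{Around the Razumov--Stroganov conjecture: proof of a multi-parameter sum rule}, Electron. J. Combin. 12 (2005) R6.

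\bibitem{GE} J. de Gier and F.H.L. Essler, \textit{Exact spectral gaps of the asymmetric exclusion process with open boundaries}, J. Stat. Mech. (2006) P12011, arXiv:cond-mat/0609645.

\bibitem{GP} U. Godreau and S. Prolhac, \textit{Spectral gaps of open TASEP in the maximal current phase}, arXiv:2005.04461.

\bibitem{LM} A. Lazarescu and K. Mallick, \textit{An exact formula for the statistics of the current in the TASEP with open boundaries}, J. Phys. A 44 (2011) 315001.

\bibitem{LYZ} Y. Liao, Z. Yang and X. Zhang, \textit{The open KPZ fixed point}, arXiv:2612.51041.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \textit{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Commun. Math. Phys. 288 (2009) 1.

\bibitem{Pr} S. Prolhac, \textit{Approach to stationarity for the KPZ fixed point with boundaries}, arXiv:2407.07012.

\bibitem{RS} A. R\'akos and G.M. Sch\"utz, \textit{Bethe ansatz and current distribution for the TASEP with particle-dependent hopping rates}, arXiv:cond-mat/0506525.

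\end{thebibliography}

\end{document}
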